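\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\pa{\partial}
\def\A{{\cal A}}

\begin{document}

\title{Uniqueness of Highly Effective Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Schwarz proposed that probe-brane actions in $AdS\times S$ backgrounds are exact
Coulomb-branch effective actions, because they have the right symmetries. We determine what
singles these actions out. Every tree amplitude of the D3-, M2- and M5-brane actions, with any
number of bosons and fermions, grows at most quadratically when two particles are boosted at
fixed total momentum. Any inequivalent action with sixteen supercharges and the same
four-derivative term has an amplitude that grows at least as the fourth power. This
characterization assumes no conformal symmetry, no duality and no limit on derivatives. We also
show that superconformal symmetry and one derivative per field determine the three actions to
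all orders. For ${\cal N}=4$ super Yang--Mills theory with three or more colors, no action with
the correct four-derivative term has quadratic growth.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

When a conjectured formula passes many tests and then fails one, it is worth asking what
problem the formula does solve. This paper asks that question about the highly effective actions
(HEAs) of Schwarz \cite{Schwarz}.

Schwarz proposed that a probe D3-brane in $AdS_5\times S^5$, with flux $N=1$, gives the
complete Coulomb-branch effective action of the $U(2)$ ${\cal N}=4$ theory. He made parallel
proposals for the M2-brane and the M5-brane. His evidence was that these actions possess the
required symmetries and dualities. As an exact statement the D3-brane proposal is false. A note
added to \cite{Schwarz} reports a mismatch in the one-loop $F^8$ terms \cite{BPT}, and there is
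also one in the four-point amplitude \cite{BMW}. However, three questions raised in
\cite{Schwarz} survive this failure. How far do general principles determine these actions?
Why do they contain only first derivatives? What happens at higher rank?

We address all three through a property of tree amplitudes, which field redefinitions do not
affect. Boost two particles to energy $E$, holding their total momentum and all other momenta
fixed. At a given order in the derivative expansion the amplitude grows like $E^J$. For four
particles $J$ is the Regge spin, and $J\le2$ is the classical Regge growth condition of
\cite{CRG}, which is motivated by causality \cite{CEMZ}. We call an action {\em bounded} if
$J\le 2$ at every order and every multiplicity.

Define the {\em order} of a term in the action to be its number of derivatives plus half its
number of fermions, a field strength counting as one derivative. Our main result is the
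following.

\begin{quote}
{\em Consider a local action for one multiplet with sixteen Poincar\'e supersymmetries: the
vector multiplet in four dimensions, the scalar multiplet in three, or the tensor multiplet in
six. Suppose that its four-derivative coupling is that of the corresponding probe brane in
$AdS\times S$, for some $N>0$. Then the following are equivalent.

(i) All its tree amplitudes are those of the kappa-symmetric probe action.

(ii) All its tree amplitudes have $J\le2$.

(iii) All its tree amplitudes have $J<4$.

Moreover, these statements hold whenever the action is superconformal and the order of each term
is at most its number of fields.}
\end{quote}

Earlier uniqueness results for these actions cover low orders or special sectors. Supersymmetry
fixes the four-derivative terms \cite{DS,LvU}, and it fixes six-derivative terms in terms of
them \cite{PSS,MS,CHW}. Chen, Huang and Wen \cite{CHW} extended this to the infinite family
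$F_-^2F_+^{2k}$. Bianchi et al.\ \cite{BGHLW}, using the soft recursion of \cite{LW}, showed
that the pure dilaton terms with at most one derivative per field are those of a brane in AdS.
They also constrained the supersymmetric action through ten derivatives. The last sentence of
our result extends their one-derivative statement to the whole multiplet.

The closest precedent for the equivalence of (i) and (ii) is due to Carrasco and Rodina
\cite{CR}. They argued that flat-space Born--Infeld amplitudes are fixed by factorization and
growth under two-line shifts, assuming that the $n$-point amplitude has mass dimension $n$, and
they also considered the supersymmetric extension. The growth itself was checked at low
multiplicity. Here the background is curved, the dimension is not assumed, and the growth is
proved for all $n$.

Several of our tools are borrowed. These are the use of missing supersymmetric contact terms
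\cite{EFK,LSWY}, supersymmetric two-line shifts \cite{ACK} in the rotational form of
\cite{GHKLL}, the group that mixes the spinors of different particles \cite{HM}, and the
counting of soft zeros by rescaling momenta \cite{CKNST}.

Section 2 proves the result for the D3-brane and compares it with the gauge theory, including
higher rank. The proof uses only a few kinematic facts, which Sections 3 and 4 verify for the
M2-brane and the M5-brane. Appendix A derives the power counting and soft theorems of the probe
actions. Appendix B proves a cancellation of poles that is needed in Section 2.

\section{The D3-brane in $AdS_5\times S^5$}

\subsection{The action and its amplitudes}

With canonically normalized fields, the Lagrangian of \cite{Schwarz} is
\begin{equation}\label{D3}
L=-\frac1h\left(\sqrt{-\det\big(\eta_{\mu\nu}+h\,\pa_\mu\phi\cdot\pa_\nu\phi
+\sqrt h\,F_{\mu\nu}\big)}-1\right),\qquad h=\frac{N}{2\pi^2\phi^4},
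\end{equation}
up to a theta term. By the probe action we mean its complete kappa-symmetric form \cite{MT}, in
a gauge adapted to the static brane \cite{PST}. This includes the fermions and the Wess--Zumino
term due to the flux through $S^5$ \cite{TZ}.

We compare it with an arbitrary local, Lorentz-invariant action for the same fields that has
sixteen Poincar\'e supersymmetries. The action is a formal derivative expansion with
coefficients analytic for $\phi\neq0$, and every constant $\phi\ne0$ is a supersymmetric vacuum.
Through order two it is free in a suitable field basis \cite{Seiberg}. We identify actions that
have the same tree amplitudes.

The only three-point amplitudes allowed by ${\cal N}=4$ supersymmetry are those of nonabelian
Yang--Mills theory. The cubic vertices of an abelian action therefore vanish on shell, and we
remove them by a field redefinition. At each order, the tree superamplitude $\A_n$ is then a
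polynomial divided by a product of invariants $s_U=(\sum_{i\in U}p_i)^2$ with $3\le|U|\le n-3$.
Its poles are simple and its residues factorize. No propagator becomes singular when one
momentum vanishes, so a scalar of zero momentum just moves the vacuum:
\begin{equation}\label{moduli}
\A_n(\dots,\phi^I)\big|_{p_n=0}=\frac{\pa\A_{n-1}}{\pa\phi^I}.
\end{equation}

We use the nonchiral on-shell superspace (see \cite{LSWY}), in which
\begin{equation}
Q=\sum_i\big(\lambda_i\eta_i^a,\ \tilde\lambda_i\tilde\eta_i^a\big),\qquad
\bar Q=\sum_i\Big(\tilde\lambda_i\frac{\pa}{\pa\eta_i^a},\
\lambda_i\frac{\pa}{\pa\tilde\eta_i^a}\Big),\qquad a=1,2 .
\end{equation}
From now on $\lambda_i$ stands for both spinors of leg $i$, and $\eta_i$ for all four Grassmann
variables. We need the following facts.

{\bf K1.} The momentum $p_i$ is quadratic in $\lambda_i$. The superamplitude is invariant under
the little group of each leg, which contains $(\lambda_i,\eta_i)\to-(\lambda_i,\eta_i)$. In
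particular, only scalar states survive at $\lambda_i=0$. The coefficients of $\eta_i^0$ and
$\eta_i^4$ describe a complex scalar $Z$ and its conjugate $\bar Z$.

{\bf K2.} The superamplitude is annihilated by eight supercharges $Q\sim\sum\lambda\eta$ and
eight supercharges $\bar Q\sim\sum\lambda\pa_\eta$. If the sums are restricted to a set of legs
whose total momentum is not null, the matrix $\{Q,\bar Q\}$ is invertible. The product
$\delta^8(Q)$ of the eight $Q$'s contains the term $s_{12}^2\,\eta_1^4\eta_2^4$.

{\bf K3.} Complex orthogonal rotations of the $(\lambda_i,\eta_i)$ among the legs commute with
the free superconformal algebra. Together with the little groups they generate a group $G_n$.
For $n\ge4$ it acts transitively on the manifold $X_n$ of momentum-conserving spinors of maximal
rank.

In four dimensions the rotations and the little groups generate $G_n=GL(n,\mathbb C)$. A point
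of $X_n$ consists of two independent vectors of $\mathbb C^n$ and two independent covectors that
annihilate them. Any two such points differ by a change of basis, which proves transitivity.

By K2 the four-point amplitude is $f\,\delta^8(Q)$, with $f$ independent of the $\eta$'s. Since
$fs^2$ and $ft^2$ are polynomials, so is $f$. We define the four-derivative coupling $h(\phi)$
of a general action by
\begin{equation}\label{A4}
\A_4=\tfrac12\,h(\phi)\,\delta^8(Q)+\hbox{higher orders}.
\end{equation}
This agrees with Eq.~(\ref{D3}), which contains $\frac12h(\pa Z)^2(\pa\bar Z)^2$.

\subsection{Growth at high energy}\label{growth}

Let $K=p_3+\dots+p_n$ and write
\begin{equation}\label{regge}
p_{1}=-\frac K2+\frac qw,\qquad p_{2}=-\frac K2-\frac qw,\qquad
q\cdot K=0,\qquad q^2=-\frac{w^2K^2}{4}.
\end{equation}
The high-energy limit is $w\to0$. The limiting data $(q,\lambda_3,\dots,\lambda_n)$ satisfy
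\begin{equation}\label{Y}
q^2=0,\qquad \sum_{i=3}^n x_i=0,\qquad x_i\equiv q\cdot p_i .
\end{equation}
We denote by $Y$ the space of such data for which the $x_i$ do not all vanish.

Let $M_n$ be the coefficient of $\eta_1^4\eta_2^0$ in $\A_n$, at a fixed order. It describes a
fast scalar scattering from $n-2$ arbitrary particles. We define $J$ by
\begin{equation}\label{defJ}
M_n=w^{-J}\big(g+O(w)\big),
\end{equation}
where $g$ is a nonzero rational function on $Y$, polynomial in $\eta_3,\dots,\eta_n$.

Supersymmetry relates this component to all the others. For $K^2\ne0$ the eight $Q$'s can replace
$\eta_1,\eta_2$ as variables, so
\begin{equation}\label{AF}
\A_n=\delta^8(Q)\,{\cal F}(\eta_3,\dots,\eta_n),\qquad \bar Q'{\cal F}=0 .
\end{equation}
A prime denotes the sum over legs $3,\dots,n$. The quantity $s_{12}^2{\cal F}$ is the amplitude
in which legs 1 and 2 are both $\bar Z$.

Expanding $\delta^8(Q)$ gives $M_n=\Theta(p_1){\cal F}$, where $\Theta$ is quadratic in $p_1$
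and quartic in $Q'$. As a polynomial in $Q'$, $\Theta(q)$ is nonzero, because the contribution
of one leg to $Q$ has rank four. By K2, $Q'$ and $\bar Q'$ are fermionic creation and
annihilation operators. The leading coefficient of $\cal F$ is a Fock vacuum for them, so
$\Theta(q)$ cannot annihilate it. Hence {\em $\cal F$ grows exactly like $w^{2-J}$}. This has
two consequences.

First, Bose symmetry makes $\cal F$ even under $p_1\leftrightarrow p_2$, which is $w\to-w$.
Therefore {\em $J$ is even}. This proves that (ii) and (iii) are equivalent.

Second, set $\Lambda_i=(\lambda_i,\eta_i)$ and consider the complex rotation
\begin{equation}\label{rot}
\Lambda_1=\Lambda_++\Lambda_-,\qquad \Lambda_2=i(\Lambda_+-\Lambda_-),\qquad
\Lambda_\pm\to w^{\mp1/2}\Lambda_\pm .
\end{equation}
It produces the limit (\ref{regge}) from finite spinors, and it leaves $\delta^8(Q)$ invariant.
Thus {\em $J\le2$ if and only if $\A_n$ stays bounded under this rotation}. Rotating the spinors
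while holding the $\eta$'s fixed costs at most a factor $w^{-1/2}$ for each of the four
$\eta_-$. So every component of a function that is bounded under (\ref{rot}) is $O(w^{-2})$.

\subsection{Uniqueness}\label{unique}

Suppose that two bounded actions have the same $h(\phi)$. Let $n$ be the smallest multiplicity
at which their amplitudes differ in some vacuum, and let $\Delta$ be the difference at any fixed
order.

The residues of $\Delta$ vanish, so it is regular on all of $X_n$. Under the rotation
(\ref{rot}) of any pair of legs it is therefore a Laurent polynomial in $w^{1/2}$. Both $w\to0$
and $w\to\infty$ are high-energy limits, so this polynomial is bounded and must be constant.
Thus $\Delta$ is invariant under all rotations and all little groups, and hence under $G_n$.
By K3, it vanishes everywhere if it vanishes at one point of $X_n$.

For $n\ge5$ take a point with $\lambda_n=0$ and the other legs generic. Only scalar states of
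leg $n$ contribute there. By Eq.~(\ref{moduli}) and the minimality of $n$, these contributions
vanish. For $n=4$ we have $\Delta=f\,\delta^8(Q)$. Invariance makes $f$ a constant, and the
constant is zero because the couplings $h$ agree. In both cases $\Delta=0$.

So there is at most one bounded action for a given $h(\phi)$.

\subsection{The probe action is bounded}\label{exist}

Individual Feynman diagrams violate the bound. Each vertex on the line joining legs 1 and 2 can
supply $w^{-2}$, while each propagator supplies only $w$. To show that the excess cancels, we
use two properties of the probe action, both derived in Appendix A.

{\bf P1.} Every term of $\A_n$ has degree $D\le n$ in the momenta, a spinor counting as one half.

{\bf P2.} Suppose that $\A_{n-1}$ has $J\le2$, and expand $M_n$ in the spinors of a leg $i\ge3$.
Then the terms of degree zero and one in $\lambda_i$ are $O(w^{-5/2})$.

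The first is power counting, and the second follows from the broken superconformal symmetries.

We proceed by induction on $n$. For $n=4$, P1 leaves only the term displayed in
Eq.~(\ref{A4}), which has $J=2$. Let $n\ge5$, assume the bound for fewer legs, and suppose that
the part of $\A_n$ of degree $D$ has $J>2$. Since $J$ is even, $J\ge4$.

The coefficient $g$ in Eq.~(\ref{defJ}) might have poles inherited from the propagators.
Appendix B shows that for $J\geq4$ the inductive hypothesis removes all of them. Thus $g$ is
regular on $Y$.

Next consider a generic point of $Y$ with $\lambda_i=0$. No denominator degenerates there, so
$w^JM_n$ is holomorphic nearby, and the expansions in $w$ and $\lambda_i$ commute. Since
$J>5/2$, P2 gives
\begin{equation}\label{zero}
g=O(\lambda_i^2),\qquad i=3,\dots,n .
\end{equation}

We now count these zeros. Choose a component of $g$, and a point of $Y$ at which this component
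and all the $x_i$ are nonzero. Rescale $\lambda_i\to\sqrt{y_i}\,\lambda_i$ at fixed $q$. The
result lies in $Y$ for every nonzero $y$ in the vector space
\begin{equation}
{\cal L}=\Big\{y\in\mathbb C^{n-2}:\ \sum_{i=3}^n x_iy_i=0\Big\},\qquad \dim {\cal L}=n-3\ge2 .
\end{equation}
By K1 the component is even or odd in each $\lambda_i$, so its square is a rational function of
$y$. This function has no poles away from the origin of $\cal L$, so it is a polynomial. It is
homogeneous of degree $2(D-J)$, because $g$ has total degree $D$ and degree $J$ in $q$.

By Eq.~(\ref{zero}) the polynomial is divisible by each $y_i^2$. Since $n-2\ge3$ and no $x_i$
vanishes, no two of the $y_i$ are proportional on $\cal L$. The polynomial is nonzero, so its
degree is at least $2(n-2)$. Therefore
\begin{equation}\label{count}
D\ \ge\ n+J-2\ \ge\ n+2 .
\end{equation}
This contradicts P1 and completes the induction.

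We have shown that (i) implies (ii), and Section~\ref{unique} then gives the converse. Appendix A
derives P1 and P2 for every superconformal action in which the order of each term is at most its
number of fields. Every such action is therefore bounded, which proves the last sentence of the
main result.

\subsection{Comparison with the gauge theory}

For several abelian multiplets, $h$ in Eq.~(\ref{A4}) becomes a real tensor $t_{abcd}$. It is
totally symmetric, because $\delta^8(Q)$ is. In the $SU(N_c)$ theory it is one-loop exact
\cite{DS,LvU}. In an orthonormal basis it is a sum over positive roots,
\begin{equation}\label{roots}
t_{abcd}=\frac1{2\pi^2}\sum_{\alpha>0}
\frac{\alpha_a\alpha_b\alpha_c\alpha_d}{|\alpha\cdot\phi|^4}.
\end{equation}
For $N_c=2$ this is Eq.~(\ref{D3}) with $N=1$. Thus {\em Schwarz's action with one unit of flux
is the only bounded completion of the four-derivative action of the $SU(2)$ theory}. As in
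\cite{Schwarz}, a free multiplet is to be added for $U(2)$.

The derivative expansion of the gauge theory is not itself bounded. At one loop, with $W$ mass
$m$, one has \cite{BMW,BGHLW}
\begin{equation}
\A_4=\tfrac12h\,\delta^8(Q)\left(1+\frac{s^2+t^2+u^2}{120\,m^4}+\dots\right).
\end{equation}
The correction has $J=4$, the smallest growth that our result allows.

Duality turns out not to be independent evidence for the probe action. At tree level,
electric--magnetic duality is conservation of total helicity \cite{RS}. In a bounded action, the
helicity-violating amplitude with fewest legs has no poles and obeys the Ward identities and the
bound by itself. The argument of Section~\ref{unique} applies to it, and $\delta^8(Q)$ conserves
helicity, so it vanishes.

Finally, consider higher rank. Take the order-six amplitude for
$(\bar Z,Z,\bar Z,Z,\bar Z,Z)$ with multiplet labels $(a,b,c,d,e,f)$. By K2 and Eq.~(\ref{A4}),
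only $Z$ is exchanged in the channels $s_{134}$ and $s_{234}$. Up to a common sign the residues
are
\begin{equation}
R_1=\tfrac14\sum_k t_{acdk}t_{kbef}\;s_{13}^2s_{26}^2,\qquad
R_2=\tfrac14\sum_k t_{aefk}t_{kbcd}\;s_{15}^2s_{24}^2 .
\end{equation}
As $w\to0$ along either pole, $x_4\to-x_3$ and $x_6\to-x_5$. Both kinematic factors then approach
$16x_3^2x_5^2/w^4$. If $J\le2$, Eq.~(\ref{res}) of Appendix B says that $w^4R_1$ and $w^4R_2$
have the same limit. Hence the matrices $(T_{cd})_{ab}=t_{abcd}$ satisfy
\begin{equation}
[T_{cd},T_{ef}]=0 .
\end{equation}
This is an analog of the commutativity of shock waves in \cite{KKSZ}.

The remaining step is standard linear algebra \cite{BDHR}. Commuting real symmetric matrices
have a common orthonormal eigenbasis, and in that basis total symmetry leaves only the components
$t_{aaaa}$. But $t_{aabb}$ in Eq.~(\ref{roots}) is a sum of nonnegative terms. Its vanishing for
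$a\ne b$ would put every root on a coordinate axis, which is impossible for $N_c\geq3$. So
{\em for $N_c\ge3$ no bounded action has the correct four-derivative term}. The same holds for
any positive sum over a root system that contains two nonparallel, nonorthogonal roots.

\section{ABJM theory and the M2-brane}

The bosonic M2-brane action in $AdS_4\times S^7$ has the form (\ref{D3}), with eight scalars,
no gauge field, and
\begin{equation}
h=\frac{2N}{\pi^2\phi^6}.
\end{equation}
Its kappa-symmetric completion is given in \cite{dWPPS,Claus}. To apply
Sections~\ref{growth}--\ref{exist}, we must check K1--K3 and the absence of cubic vertices.

In three dimensions
\begin{equation}
p_i^{\alpha\beta}=\lambda_i^\alpha\lambda_i^\beta,\qquad
Q^{\alpha a}=\sum_i\lambda_i^\alpha\eta_i^a,\qquad
\bar Q^\alpha_a=\sum_i\lambda_i^\alpha\frac{\pa}{\pa\eta_i^a},\qquad a=1,\dots,4 .
\end{equation}
The little group is the sign flip in K1. The anticommutator of partial sums is
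$K^{\alpha\beta}\delta^a_b$, and $\delta^8(Q)$ contains
$\langle12\rangle^4\eta_1^4\eta_2^4$. This gives K2. The group $G_n$ is $O(n,\mathbb C)$. A point
of $X_n$ is a pair of independent vectors spanning a null plane in $\mathbb C^n$. Witt's extension
theorem says that $O(n,\mathbb C)$ is transitive on such pairs, which gives K3.

A cubic vertex is a polynomial in $\langle12\rangle$, $\langle23\rangle$ and $\langle31\rangle$.
Momentum conservation sets every product of two brackets to zero. The only cubic terms that
cannot be removed are therefore $\phi^3$ and $\phi\psi\psi$. These have order less than two and
are absent. The main result follows for the M2-brane.

Schwarz's ABJM action describes the M2-brane in $AdS_4\times S^7/\mathbb Z_k$, or equivalently
the D2-brane in $AdS_4\times CP^3$. The quotient acts freely for $\phi\ne0$, so the tree
amplitudes are those above with $N$ replaced by $kN$. They are bounded, and they are unique among
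actions with sixteen supercharges. We have not classified actions that have only the twelve
supercharges of ABJM theory.

\section{The M5-brane in $AdS_7\times S^4$}

The kappa-symmetric action is given in \cite{Claus}. For a chiral two-form, tree amplitudes can be
computed from the equivalent covariant field equations \cite{Bandos}. Canonical normalization of
the scalars in \cite{Schwarz} gives
\begin{equation}
h=\frac{N}{\sqrt{32\pi^3}\,\phi^3}.
\end{equation}

The on-shell variables \cite{HSW} are $\lambda^A_{ir}$ and $\eta_i^{ra}$. Here $A=1,\dots,4$ is a
spinor index, $r=1,2$ is an index of the little group $Sp(2,\mathbb C)$, and $a=1,2$. They give
\begin{equation}
p_i^{AB}=\lambda_i^{Ar}\lambda^B_{ir},\qquad
Q^{Aa}=\sum_i\lambda^A_{ir}\eta_i^{ra},\qquad
\bar Q^A_a=\sum_i\lambda_i^{Ar}\frac{\pa}{\pa\eta_i^{ra}} .
\end{equation}
The on-shell superfield is a little-group scalar, so K1 holds. The anticommutator of partial sums
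is proportional to $K^{AB}\delta^a_b$, and $\det(\lambda_1\lambda_2)\propto s_{12}$, so K2 holds.

The generators of $Sp(2n,\mathbb C)$ that mix two given legs form an irreducible representation
of their little groups, and the rotation is one of them. Hence $G_n=Sp(2n,\mathbb C)$. A point of
$X_n$ is a set of four independent vectors in $\mathbb C^{2n}$ with vanishing symplectic products.
Witt's theorem again gives K3.

The Lorentz invariants of three legs are generated by the $4\times4$ minors of the $4\times6$
matrix $\lambda$. Every four-form on $\mathbb C^6$ is determined by its symplectic trace, so these
minors are linear in the total momentum. Hence there is no on-shell cubic coupling other than
$\phi^3$, which is absent. For the probe the quadratic terms of the field equations vanish
outright. The $\mathbb Z_4$ center of the complexified spin group forbids terms of odd order, and
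by Appendix A terms of order four or more contain at least four fields. The main result follows
for the M5-brane.

\section{Conclusion}

The probe D3-, M2- and M5-brane actions are the only actions with sixteen supercharges and their
respective four-derivative terms whose tree amplitudes all have $J\le2$. The determinant
structure, the restriction to first derivatives, the nonlinear superconformal symmetry and, in
four dimensions, electric--magnetic duality all come with this one condition. Superconformal
symmetry with one derivative per field selects the same actions.

This identifies the problem that the HEA solves, although it does not make the HEA exact. The
$SU(2)$ gauge theory departs from it through interactions with $J\ge4$. For $SU(N_c)$ with
$N_c\ge3$, the bound fails already in the six-derivative, six-point amplitude. By analogy with
\cite{CEMZ}, one expects interactions with $J>2$ to be suppressed by the mass of the lightest
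states of high spin. That could explain in field-theoretic terms why a probe brane emerges at
large $N$ and strong coupling, but we have not established it.

The argument of Section~\ref{unique} holds for any $h(\phi)$. It is natural to expect that a
probe in a general multicenter background is also bounded. Our proof does not cover that case,
because P2 uses the broken supersymmetries.

\newpage
\appendix

\section{Power counting and soft theorems}

Consider a tree diagram whose vertices have orders $D_v$ and valences $n_v$. Its degree and its
number of legs satisfy
\begin{equation}
D-2=\sum_v(D_v-2),\qquad n-2=\sum_v(n_v-2).
\end{equation}
So P1 holds if $D_v\le n_v$ for every vertex. Since P1 concerns amplitudes, this may be checked
before any field redefinition.

The probe actions depend only on the fields and their first derivatives. It is therefore enough
to show that each term has at least as many undifferentiated fermions $\theta$ as differentials
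$d\theta$. Call the difference of these two numbers the excess.

In the Wess--Zumino parametrization of \cite{MT,dWPPS,Claus}, the vector supervielbein has excess
at least zero and the spinor supervielbein has excess at least $-1$. The fermionic part of each
form potential is obtained by contracting its field strength with $\theta\,\pa/\pa\theta$ and
integrating over the scale of $\theta$. A field strength contains at most two spinor
supervielbeins, and the contraction replaces one of them by $\theta$. So the potentials have
excess at least zero, and products of lower forms in the Bianchi identities preserve this
property. The action is built from these potentials, the vector supervielbein and the
world-volume field strength. Static gauge and a linear projection on $\theta$ do not lower the
excess. This proves P1.

We turn to P2, for any superconformal action with its cubic vertices removed. Let $T$ be the
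dilatation, a broken R-symmetry, or a special supersymmetry $S$. It acts on the fluctuations
$\Phi$ about a vacuum as
\begin{equation}
\delta\Phi=c+\delta_0\Phi+O(\Phi^2).
\end{equation}
The shift $c$ is independent of position, because $[P,T]$ is unbroken. The dilatation and the
R-symmetries shift all the scalars. The sixteen $S$'s shift all sixteen fermion components.
Indeed, if some combination had $c=0$, its anticommutators with the Poincar\'e supersymmetries
would preserve the vacuum. But one of these contains the dilatation and so changes $|\phi|$.

Since there is no cubic vertex, $\delta_0$ is a symmetry of the free equations. The full symmetry
takes the perturbative solution with free data $\Phi_0$ to the one whose data are varied by
$c+\delta_0\Phi_0$. The nonlinear terms in $\delta\Phi$ have no one-particle pole and drop out
of the reduction formula. This gives the tree-level Ward identity
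\begin{equation}\label{ward}
\A_n(c)+\delta_0\A_{n-1}=0 .
\end{equation}
In the first term one leg carries the constant wave function $c$. As $T$ varies, this supplies
the terms of degree zero in $\lambda_i$ for every scalar and those of degree one for every
fermion. Gauge fields begin at degree two. For bosonic $T$, Eq.~(\ref{ward}) gives the leading
dilaton and R-symmetry soft theorems discussed in \cite{BGHLW}.

The operator $\delta_0$ has the same commutator with $P$ as the corresponding generator
$T_{\rm free}$ of the free theory. Thus
\begin{equation}
\delta_0=T_{\rm free}+\sum_j\tau_j ,
\end{equation}
where $\tau_j$ acts on the states of leg $j$ at fixed momentum. Lorentz covariance makes $\tau_j$
independent of $\lambda_j$ for bosonic $T$, and linear in $\lambda_j$ for fermionic $T$.

Now suppose that $\A_{n-1}$ is bounded under the rotation (\ref{rot}). By K3, $T_{\rm free}$
commutes with the rotation, so it acts term by term on the expansion in $w$. Hence
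$T_{\rm free}\A_{n-1}$ is also bounded, and its components are $O(w^{-2})$. The operators
$\tau_j$ multiply components of size $O(w^{-2})$ by at most one spinor, which is $O(w^{-1/2})$.
Equation~(\ref{ward}) then gives P2.

\section{Cancellation of poles}

We show that $g$ is regular on $Y$ if $J\ge4$ and all amplitudes with fewer legs have $J\le2$.
The argument is the same in three, four and six dimensions.

Split $\{3,\dots,n\}$ into sets $U$ and $V$ with momenta $K_U$ and $K_V$. The denominators of
$M_n$ are of two kinds. Those that do not separate legs 1 and 2 are $s_U=K_U^2$, with
$3\le|U|\le n-3$. Those that do are
\begin{equation}
(p_{1,2}+K_U)^2=\beta\pm\frac{\epsilon}{w},\qquad
\epsilon=2q\cdot K_U,\qquad \beta=-K_U\cdot K_V,
\end{equation}
with $|U|,|V|\ge2$. So $g$ can be singular only where some $s_U$ or some $\epsilon$ vanishes.

Near $Y$ the two constraints in Eq.~(\ref{regge}) have independent gradients, since $q\neq0$ and
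some $x_i\ne0$. They define a manifold on which $w$ is a coordinate. It therefore suffices to
examine generic points of the possible polar hypersurfaces.

In light-cone coordinates adapted to $q$, a null momentum with $x_i\ne0$ is specified by $x_i$ and
a transverse velocity $v_i$, and
\begin{equation}
s_{ij}\propto x_ix_j(v_i-v_j)^2,\qquad \epsilon=2\sum_{i\in U}x_i .
\end{equation}
The only constraint is $\sum x_i=0$. It follows that each $s_U$ and each $\epsilon$ has a simple
zero, and that no two share a component, apart from the exchange $U\leftrightarrow V$ in
$\epsilon$. None of them vanishes on a whole component of $x_i=0$, as one sees by setting
$\lambda_i=0$. Also, $\beta$, $K_U^2$ and $K_V^2$ are nonzero at generic points of $\epsilon=0$.

At $s_U=0$ both fast legs belong to the same factor of the residue. By hypothesis that factor is
$O(w^{-2})$. The residue of $w^JM_n$ thus vanishes at $w=0$, and $g$ has no pole there.

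At $\epsilon=w=0$ two poles meet. Near such a point we use $w$ and $\epsilon$ as two of the
coordinates and write
\begin{equation}
M_n=\frac{B(w,\epsilon)}{w^J(\epsilon^2-\beta^2w^2)},\qquad
g=\frac{B(0,\epsilon)}{\epsilon^2},
\end{equation}
with $B$ holomorphic. Let $R_1$ and $R_2$ be the residues of $M_n$ in $(p_1+K_U)^2$ and
$(p_2+K_U)^2$. Multiplying by these invariants gives
\begin{equation}\label{res}
B\big|_{\epsilon=-\beta w}=-2\beta\,w^{J+2}R_1,\qquad
B\big|_{\epsilon=\beta w}=-2\beta\,w^{J+2}R_2 .
\end{equation}

Each residue is a sum of products of two smaller amplitudes. Each factor contains two fast legs,
namely leg 1 or 2 and the exchanged particle. Their total momentum is $-K_U$ or $-K_V$, which is
finite and not null. By hypothesis and Section~\ref{growth}, every component of each factor is
$O(w^{-2})$. Hence $R_1$ and $R_2$ are $O(w^{-4})$.

For $J\ge4$, Eq.~(\ref{res}) now says that $B=O(w^2)$ along two curves that cross transversally
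at the origin of the $(w,\epsilon)$ plane. So $B$ and both of its first derivatives vanish there.
Thus $B(0,\epsilon)=O(\epsilon^2)$, and $g$ is regular.

Equation~(\ref{res}) holds for any number of multiplets, and it only requires $J$ to be an upper
bound on the growth. With $J=2$ it shows that $w^4R_1$ and $w^4R_2$ both tend to
$-B(0,0)/2\beta$. This is the relation used at the end of Section 2.

\newpage
\end{document}
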